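\documentclass{amsart}
\usepackage{geometry,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathscr M}
\newcommand{\Mt}{\mathscr M^\zeta_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short proof of the expansion of generalized Witten integrals]
{A short proof of the asymptotic expansion of\\ generalized Witten integrals for circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uster and Ramacher expanded the generalized Witten integral of a Hamiltonian circle action to all orders, at an arbitrary value of the momentum map, with coefficients given by integrals over the strata of the reduced space. We give a short proof. The coefficients are one-sided derivatives of a pushforward density, and they split into regular and singular parts by a polynomial division by $X+Y$. The quotient gives all singular coefficients in closed form. We also correct three details of the original statement.
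\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$, compact or not, with a non-trivial Hamiltonian action of $T=\R/2\pi\Z$ and momentum map $\J:M\to\R$. Integrals of the kind introduced by Witten \cite{W} see the geometry of the reduced spaces $\M^\zeta=\J^{-1}(\zeta)/T$ through their asymptotics. K\"uster and Ramacher \cite{KR} considered the \emph{generalized Witten integral}
\[
I^\zeta_{a,\sigma}(\eps)=\int_\R\int_M e^{i(\J-\zeta)x/\eps}\,a\,dM\,\sigma(x)\,dx,
\qquad a\in C_c^\infty(M),\quad \sigma\in\mathcal S(\R),
\]
where $dM=\omega^n/n!$. They expanded it in powers of $\eps>0$ for every $\zeta$, including the singular values of $\J$, where stationary phase does not apply. This note gives a simpler proof of their theorem.

The statement requires some notation. Put $Z^\zeta=\J^{-1}(\zeta)\setminus M^T$. The \emph{top stratum} $\Mt=Z^\zeta/T$ is a symplectic orbifold, with volume form $d\Mt$. We write $\langle f\rangle_T$ for the integral of the translates of $f$ over $T$, which has mass $2\pi$. The letter $F$ always denotes a component of the fixed point set $M^T$, and $dF$ is its symplectic volume. Let $\lambda_1,\dots,\lambda_d$ be the weights of its normal bundle, so that $\codim F=2d$. Suppose that $p$ of them are positive and $q$ are negative, and set
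\[
\Lambda=|\lambda_1\cdots\lambda_d|,\qquad C_F=(2\pi)^2\frac{(\pi i)^{d-1}}{\Lambda\,(d-1)!}.
\]
The component is \emph{definite} if $pq=0$ and \emph{indefinite} otherwise. For integers $\alpha,\beta\ge0$, not both zero, define
\begin{equation}\label{eq:N}
N^+(\alpha,\beta)=(-1)^{\beta-1}\sum_{k=0}^{\beta-1}\binom{\alpha+\beta-1}{k},\qquad
N^-(\alpha,\beta)=(-1)^{\beta}\sum_{k=0}^{\alpha-1}\binom{\alpha+\beta-1}{k}.
\end{equation}
Finally, with $\hat\sigma(\xi)=\int e^{-ix\xi}\sigma(x)\,dx$, put
\[
\sigma^{[j]}_\pm(0)=\frac1{2\pi}\int_{\pm\xi>0}(i\xi)^j\hat\sigma(\xi)\,d\xi,\qquad c_j=\frac{2\pi i^j}{j!}.
\]
Fourier inversion gives $\sigma^{[j]}_+(0)+\sigma^{[j]}_-(0)=\sigma^{(j)}(0)$.

\begin{thm}\label{thm:1}
For every $\zeta\in\R$ there is an expansion $I^\zeta_{a,\sigma}(\eps)\sim\eps\sum_{j\ge0}\eps^jA^\zeta_j(a\otimes\sigma)$ with coefficients $A_j^\zeta\in\mathcal D'(M)\otimes\mathcal S'(\R)$ given by
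\begin{equation}\label{eq:A}
A^\zeta_j(a\otimes\sigma)=\sigma^{(j)}(0)\int_{\Mt}\langle D^\zeta_ja\rangle_T\,d\Mt
+\sum_{\J(F)=\zeta}\ \sum_{\pm}\sigma^{[j]}_\pm(0)\int_FD^\pm_{j,F}a\,dF .
\end{equation}
It has the following properties.
\begin{enumerate}
\item Let $K\subset M$ be compact and $m\ge0$. For all $\eps>0$, all $\sigma$, and all $a$ supported in $K$, the remainder $R_m$ after the term $j=m$ satisfies
\begin{equation}\label{eq:R1}
|R_m|\le C\eps^{m+2}\,\|a\|_{C^{2m+2}}\int_\R|\xi^{m+1}\hat\sigma(\xi)|\,d\xi ,
\end{equation}
where $C=C(K,m,\zeta)$. If every $F$ of codimension two that meets $K$ lies in $\J^{-1}(\zeta)$, then also
\begin{equation}\label{eq:R2}
|R_m|\le C\eps^{m+2}\,\|a\|_{C^{2m+4}}\sum_{k=m}^{m+2}\|\sigma^{(k)}\|_\infty .
\end{equation}
\item One has $D^\zeta_j=c_jL^j$, where $Lf=\dv(fV)$ for a vector field $V$ defined near $Z^\zeta$ with $V\J=1$. Thus $D^\zeta_j$ has order $j$, it differentiates only in the transversal direction $V$, and $D_0^\zeta=2\pi$. The integral over $\Mt$ is the limit of the integrals over the complements of shrinking tubes around the fixed points.
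\item The differential operators $D^\pm_{j,F}$ are defined near $F$ and do not depend on $\zeta$. Both vanish for $j<d-1$. Moreover $D^+_{j,F}=0$ if $q=0$, and $D^-_{j,F}=0$ if $p=0$. In all other cases the order is $2j+2-\codim F$. The first of these operators are the constants
\[
D^\pm_{d-1,F}=N^\pm(p,q)\,C_F .
\]
\item The leading power of $\eps$ is $1$ if $\Mt\ne\emptyset$, and $\inf\{\codim F/2:\J(F)=\zeta\}$ otherwise.
\item If $\Phi:M\to M'$ is an isomorphism of Hamiltonian $T$-spaces, these statements hold on $M'$ for the operators transported by $\Phi$.
\end{enumerate}
\end{thm}

\begin{rem*}
This is \cite[Theorem 1.1]{KR}. For indefinite $F$, the non-zero integers $N^\pm(p,q)$ are the numbers $N_F^\pm$ of that paper. For definite $F$, the one surviving operator is its $D_{j,F}$. Our wording departs from \cite{KR} in three places, and Section \ref{sec:ex} shows that each change is necessary.
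\begin{enumerate}
\item[(a)] For $p=0$ the lowest constant is $(-2)^{d-1}C_F$, not $2^{d-1}C_F$. The sign is present in \cite[Proposition 3.6]{KR}, but not in the final statement.
\item[(b)] The integral over $\Mt$ is improper. The proof of \cite[Proposition 4.1]{KR} computes this same limit, since it integrates over spheres first. The absolute convergence asserted there fails in general.
\item[(c)] The introduction of \cite{KR} measures $\sigma$ by sup norms, as in \eqref{eq:R2}, whereas the proofs there use weighted $L^1$ norms of $\hat\sigma$, as in \eqref{eq:R1}. The sup norm bound can fail without the hypothesis in (1).
\end{enumerate}
\end{rem*}

The second main result of \cite{KR}, on the behaviour of the coefficients as $\zeta$ varies, follows from the same argument.

\begin{thm}\label{thm:2}
For all $\zeta\in\R$, $j\ge0$, $a$ and $\sigma$,
\[
\lim_{\zeta'\to\zeta\pm0}A^{\zeta'}_j(a\otimes\sigma)=\sigma^{(j)}(0)\bigg(\int_{\Mt}\langle D^\zeta_ja\rangle_T\,d\Mt+\sum_{\J(F)=\zeta}\int_FD^\mp_{j,F}a\,dF\bigg).
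\]
\end{thm}

\medskip
\textbf{Methods.} We study the density $\rho_a$ of $\J_*(a\,dM)$, in which neither $\eps$ nor $\sigma$ appears. Near an indefinite component one has $\J=\J(F)+s-t$, where $s$ and $t$ are half the squared radii in the positive and negative directions. Pushing $a\,dM$ forward by $(s,t)$ gives a smooth function $g$ on a quadrant. The $j$-th derivatives of $\rho_a$ from the right and from the left are the integrals of $\partial_s^jg$ and $(-\partial_t)^jg$ along the diagonal. The term belonging to the top stratum is the integral of $2^{-j}(\partial_s-\partial_t)^jg$. These three operators are congruent modulo $\partial_s+\partial_t$, the derivative along the diagonal. Hence the three integrals differ by boundary values at the corner, and these are the singular terms.

This observation replaces the main computations of \cite{KR}: the induction for derivatives of integrals with a moving endpoint, the rearrangement of the resulting multiple sums, and the separate evaluation of $N_F^\pm$. It also gives the closed formula \eqref{eq:D} for every $D_{j,F}^\pm$. We do not use the stationary phase theorem, the symplectic normal form, or Whitney's theorem on even functions, and we quote no result from \cite{KR}.

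\medskip
\textbf{Previous results.} The use of $\J_*(dM)$ goes back to Duistermaat and Heckman \cite{DH}. For expansions of the Witten integral at regular values see Meinrenken \cite{Me}. For singular values before \cite{KR}, see Paradan \cite{Par}, Jeffrey, Kiem, Kirwan and Woolf \cite{JKKW}, and Ramacher \cite{Ra}.

We take the passage to spherical means and squared radii from \cite{KR}, where it is credited to Vergne. The binomial form of $N_F^\pm$ is obtained there by a computation due to Pinelis. For a quadratic form on a vector space, much of the local analysis is classical. Gel'fand and Shilov \cite[Chapter III, \S2]{GS} regularize the derivatives of the delta function of a cone by differentiating in one squared radius or the other, and they compare the two results. Tengstrand \cite{Te} describes the singularities of integrals over the level quadrics.

The closest later work is by Delarue, Ioos and Ramacher \cite{DIR}, who expand the Witten integral of an equivariantly closed form on a compact manifold. Their exceptional Kirwan map is a divided difference, which compares the values of a form at two curvatures with its value at their mean. Lemma \ref{lem:div} below is an analytic counterpart of that expression. Their argument uses closedness, and we know of no proof for arbitrary amplitudes other than the one in \cite{KR}.

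\medskip
\textbf{Structure of the paper.} Section \ref{sec:2} collects standard facts. Section \ref{sec:3} computes the one-sided derivatives of $\rho_a$ near a fixed component, and Section \ref{sec:4} expresses them as integrals over the strata. Section \ref{sec:5} deduces the theorems and gives the examples behind (a)--(c).

\section{Background and setup}\label{sec:2}

\subsection{Reduced spaces and fibre integrals}
The critical set of $\J$ is $M^T$. Its components form a locally finite family of closed symplectic submanifolds of positive codimension, and $\J$ is constant on each of them.

Let $d\mu=dM/d\J$ be the Leray measure on $Z^\zeta$. Let $\theta$ be a one-form on $M\setminus M^T$ that takes the value $1$ on the generator of the action. Contracting $\omega^n$ with the generator gives $dM=\pm\,d\J\wedge\theta\wedge\omega^{n-1}/(n-1)!$. Since $\omega$ restricts on $Z^\zeta$ to the pullback of the reduced form, integration over the orbits yields
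\begin{equation}\label{eq:Leray}
\int_{Z^\zeta}f\,d\mu=\int_{\Mt}\langle f\rangle_T\,d\Mt
\end{equation}
for integrable $f$. As usual for orbifolds, the integral over a slice with stabilizer $\Gamma$ carries the weight $1/|\Gamma|$.

\begin{lem}\label{lem:push}
Let $\pi:\Omega\to O$ be a submersion between open sets $\Omega\subset M$ and $O\subset\R^k$. Suppose that $f\in C^\infty(\Omega)$ and that $\pi$ is proper on $\supp f$. Then $\pi_*(f\,dM)$ has a smooth density $\pi_*f$, given by integration over the fibres. If a vector field $V$ projects to a constant vector field $B$, and $Lf=\dv(fV)$, then $\pi_*(L^jf)=B^j\pi_*f$.
\end{lem}

\begin{proof}
Smoothness is clear in coordinates in which $\pi$ is a projection. For $\phi\in C_c^\infty(O)$, the divergence theorem gives $\int(\phi\circ\pi)\,Lf\,dM=-\int((B\phi)\circ\pi)\,f\,dM$. This is the case $j=1$, and the rest follows by iteration.
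\end{proof}

\subsection{The Witten integral}
Since $M^T$ is a null set, $\J_*(a\,dM)$ has an integrable density $\rho_a$ with compact support. Integrating first over $x$, we get
\begin{equation}\label{eq:I}
I^\zeta_{a,\sigma}(\eps)=\int_M\hat\sigma\Big(\frac{\zeta-\J}{\eps}\Big)a\,dM=\eps\int_\R\rho_a(\zeta+\eps u)\,\hat\sigma(-u)\,du .
\end{equation}
It therefore suffices to expand $\rho_a$ on either side of $\zeta$.

\subsection{A local normal form}
We need only the equivariant Morse--Bott lemma. We recall its proof by the square root argument of Palais \cite{Pal}.

\begin{lem}\label{lem:MB}
There are Euclidean vector bundles $E^+$ and $E^-$ over $F$, of ranks $2p$ and $2q$, and an identification of an invariant neighbourhood $U_F$ of $F$ with a neighbourhood of the zero section of $E^+\oplus E^-$, under which
\[
\J=\J(F)+s-t,\qquad dM=\Lambda^{-1}\kappa\,dv\,dw\,dF .
\]
Here $(v,w)\in E^+\oplus E^-$, the functions $s=|v|^2/2$ and $t=|w|^2/2$ are $T$-invariant, and $\kappa$ is smooth and positive with $\kappa|_F=1$.
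\end{lem}

\begin{proof}
Fix an invariant metric compatible with $\omega$, and identify a tube around $F$ with a tube in the normal bundle $E$ by the exponential map. By Taylor's formula, $\J(u)-\J(F)=\frac12\langle H(u)u,u\rangle$, where $H(u)$ is a symmetric endomorphism of the fibre that depends smoothly and equivariantly on $u$. Its value $H_0$ on the zero section is the normal Hessian. The eigenvalues of $H_0$ are the weights $\lambda_k$, each taken twice; this fixes the sign convention for the weights.

Near the zero section define $R(u)=(H_0^{-1}H(u))^{1/2}$ by the binomial series. Then $R^{\mathsf t}H_0=H_0R$, so $R^{\mathsf t}H_0R=H$. The equivariant map $u\mapsto R(u)u$ has differential $1$ along $F$. It is therefore a change of coordinates on a smaller tube, and it turns $\J-\J(F)$ into $\frac12\langle H_0u,u\rangle$.

Let $E^\pm$ be the positive and negative subbundles of $H_0$, with the metrics defined by $\pm H_0$. The resulting volume $dv\,dw$ is $|\det H_0|^{1/2}=\Lambda$ times the symplectic volume of the fibre. Since $TM|_F=TF\oplus E$ is a symplectic direct sum, $\kappa|_F=1$.
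\end{proof}

Shrinking the tubes $U_F$, we take them to be disjoint and locally finite. Let $\Delta_\pm$ be the Laplacian along the fibres of $E^\pm$, which is zero if $E^\pm$ has rank zero. On $U_F$ define
\begin{equation}\label{eq:D}
Q_{k,l}\,a=\frac{(2\pi)^d}{\Lambda}\,\frac{\kappa^{-1}\Delta_+^k\Delta_-^l(\kappa a)}{2^{k+l}\,k!\,l!},\qquad
D^\pm_{j,F}=\frac{c_j}{2^j}\sum_{\substack{k,l\ge0\\ k+l=j+1-d}}N^\pm(p+k,q+l)\,Q_{k,l}.
\end{equation}

\section{Asymptotic expansions near the fixed points}\label{sec:3}

In this section $F$ is fixed and $a\in C^\infty_c(U_F)$. Constants in estimates depend on a compact subset of $U_F$ containing $\supp a$. A function is called smooth on a closed interval or quadrant if all its derivatives extend continuously to the boundary.

\subsection{Indefinite components}
Assume that $p,q\ge1$.

\begin{lem}\label{lem:g}
The pushforward of $a\,dM$ by $(s,t)$ has a compactly supported density $g$ that is smooth on $[0,\infty)^2$. Its derivatives of order $k$ are bounded by $C\|a\|_{C^{2k}}$, and its Taylor series at the origin is
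\begin{equation}\label{eq:Taylor}
\sum_{k,l\ge0}\frac{s^{p+k-1}}{(p+k-1)!}\,\frac{t^{q+l-1}}{(q+l-1)!}\int_FQ_{k,l}\,a\,dF .
\end{equation}
\end{lem}

\begin{proof}
For $r,r'\in\R$, average $(\kappa a)(rv,r'w)$ over the unit vectors $v$ and $w$ in a fibre and integrate over $F$. The result $S(r,r')$ is smooth, compactly supported, and even in each variable. The ball $\{|v|^2\le2s\}\subset\R^{2p}$ has volume $(2\pi s)^p/p!$, so
\[
g(s,t)=\frac{(2\pi)^d}{\Lambda}\,\frac{s^{p-1}}{(p-1)!}\,\frac{t^{q-1}}{(q-1)!}\,S\big(\sqrt{2s},\sqrt{2t}\big).
\]
For $s=r^2/2$ we have $\partial_s=r^{-1}\partial_r$. Evenness gives
\[
r^{-1}\partial_rS(r,r')=\int_0^1(\partial_r^2S)(\tau r,r')\,d\tau,
\]
which is again smooth and even in each variable. Iterating in both variables proves the smoothness and the bounds.

By Pizzetti's formula, the mean of $f\in C^\infty(\R^{2p})$ over the sphere $|v|=r$ has the Taylor series
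\[
\sum_{k\ge0}\frac{(p-1)!}{4^k\,k!\,(p+k-1)!}\,\Delta^kf(0)\,r^{2k}.
\]
(The coefficient of $r^{2k}$ comes from a rotation invariant homogeneous operator of order $2k$ with constant coefficients. This is a multiple of $\Delta^k$, and the multiple is found by taking $f=|v|^{2k}$.) Applying the formula in $v$ and in $w$ gives \eqref{eq:Taylor}.
\end{proof}

\begin{lem}\label{lem:div}
For $j\ge0$ let $P_j^\pm(X,Y)=\sum N^\pm(\alpha,\beta)X^{\alpha-1}Y^{\beta-1}$, summed over $\alpha,\beta\ge1$ with $\alpha+\beta=j+1$. Then
\[
(2X)^j=(X-Y)^j-(X+Y)P_j^-,\qquad (-2Y)^j=(X-Y)^j-(X+Y)P_j^+ .
\]
\end{lem}

\begin{proof}
If $\alpha+\beta=j$, then \eqref{eq:N} gives $N^\pm(\alpha,\beta+1)+N^\pm(\alpha+1,\beta)=(-1)^\beta\binom j\alpha$. Multiplying by $X^\alpha Y^\beta$ and summing, we get
\[
(X+Y)P_j^\pm+N^\pm(j+1,0)X^j+N^\pm(0,j+1)Y^j=(X-Y)^j .
\]
It remains to note that
\begin{equation}\label{eq:ends}
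N^-(j+1,0)=2^j,\qquad N^+(0,j+1)=(-2)^j,\qquad N^+(j+1,0)=N^-(0,j+1)=0. \qedhere
\end{equation}
\end{proof}

\begin{prop}\label{prop:indef}
The density $\rho_a$ is continuous, and it is smooth on both closed half-lines with endpoint $\J(F)$, with $|\rho_a^{(k)}|\le C\|a\|_{C^{2k}}$. With $B=\frac12(\partial_s-\partial_t)$,
\begin{equation}\label{eq:loc}
c_j\,\rho_a^{(j)}(\J(F)\pm0)=c_j\int_0^\infty(B^jg)(t,t)\,dt+\int_FD^\mp_{j,F}a\,dF .
\end{equation}
\end{prop}

\begin{proof}
Since $\J-\J(F)=s-t$, we have for $\xi\ge0$
\[
\rho_a(\J(F)+\xi)=\int_0^\infty g(t+\xi,t)\,dt,\qquad \rho_a(\J(F)-\xi)=\int_0^\infty g(t,t+\xi)\,dt .
\]
This proves the first sentence. It also shows that the $j$-th derivatives at $\J(F)$ from the right and from the left are the integrals of $\partial_s^jg$ and $(-\partial_t)^jg$ along the diagonal. Apply Lemma \ref{lem:div} with $X=\partial_s$ and $Y=\partial_t$, and use $\int_0^\infty((\partial_s+\partial_t)h)(t,t)\,dt=-h(0,0)$. We obtain
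\[
\rho_a^{(j)}(\J(F)\pm0)=\int_0^\infty(B^jg)(t,t)\,dt+2^{-j}\big(P_j^\mp(\partial_s,\partial_t)g\big)(0,0).
\]
By \eqref{eq:Taylor} and \eqref{eq:D}, the last term is $c_j^{-1}\int_FD^\mp_{j,F}a\,dF$.
\end{proof}

\subsection{Definite components}\label{sec:def}
Suppose that $q=0$. The proof of Lemma \ref{lem:g}, with one variable instead of two, shows that the pushforward of $a\,dM$ by $s$ has a density $g$ that is smooth on $[0,\infty)$. It obeys the same bounds, and $g^{(j)}(0)=\int_FQ_{j+1-d,0}\,a\,dF$, which is read as zero for $j<d-1$. Now $\rho_a(\J(F)+\xi)$ equals $g(\xi)$ for $\xi>0$ and vanishes for $\xi<0$. By \eqref{eq:D} and \eqref{eq:ends},
\begin{equation}\label{eq:locdef}
c_j\,\rho_a^{(j)}(\J(F)\pm0)=\int_FD^\mp_{j,F}a\,dF .
\end{equation}
If $p=0$, the two sides are exchanged. This produces a factor $(-1)^j$, so \eqref{eq:locdef} again follows from \eqref{eq:ends}. In both cases $\rho_a$ is continuous if $d>1$.

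\section{Geometric interpretation of the coefficients}\label{sec:4}

Choose invariant functions $\chi_F\in C^\infty(M)$ supported in $U_F$ and equal to $1$ on an open neighbourhood $U'_F$ of $F$. For indefinite $F$, the vector field
\[
V_F=\frac12\Big(\frac{v\cdot\partial_v}{|v|^2}-\frac{w\cdot\partial_w}{|w|^2}\Big)
\]
is smooth on $U_F\cap\{st>0\}$ and projects to $B$ under $(s,t)$. In particular $V_F\J=1$. Given $\zeta$, use an invariant metric to define
\[
V=\sum_F\chi_FV_F+\Big(1-\sum_F\chi_F\Big)\frac{\nabla\J}{|\nabla\J|^2},\qquad Lf=\dv(fV),\qquad D_j^\zeta=c_jL^j .
\]
The sums run over the indefinite $F$ with $\J(F)=\zeta$, and the divergence refers to $dM$. Let $\Omega$ be the open set obtained from $M\setminus M^T$ by removing $\supp\chi_F\cap\{st=0\}$ for these $F$. On $\Omega$ the field $V$ is smooth and $V\J=1$. Moreover $Z^\zeta\subset\Omega$, because $s=t>0$ on $Z^\zeta\cap U_F$ when $\J(F)=\zeta$.

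Let $W_\delta$ be the union of the invariant tubes $\supp\chi_F\cap\{s+t<2\delta\}$ over all $F$ with $\J(F)=\zeta$. The integral over the top stratum means
\begin{equation}\label{eq:pv}
\int_{\Mt}\langle f\rangle_T\,d\Mt:=\lim_{\delta\to0}\int_{(Z^\zeta\setminus W_\delta)/T}\langle f\rangle_T\,d\Mt=\lim_{\delta\to0}\int_{Z^\zeta\setminus W_\delta}f\,d\mu ,
\end{equation}
where the second equality is \eqref{eq:Leray}.

\begin{prop}\label{prop:main}
Let $K\subset M$ be compact and let $a\in C_c^\infty(M)$ be supported in $K$. The finitely many values $\J(F)$ with $F\cap K\ne\emptyset$ cut $\R$ into intervals, and $\rho_a$ is smooth on the closure of each, with $|\rho_a^{(k)}|\le C_{K,k}\|a\|_{C^{2k}}$. The function $\rho_a$ itself can jump only at those values for which $\codim F=2$. For all $\zeta$ and $j$, the limit \eqref{eq:pv} exists for $f=D_j^\zeta a$, and
\begin{equation}\label{eq:main}
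c_j\,\rho_a^{(j)}(\zeta\pm0)=\int_{\Mt}\langle D^\zeta_ja\rangle_T\,d\Mt+\sum_{\J(F)=\zeta}\int_FD^\mp_{j,F}a\,dF .
\end{equation}
\end{prop}

\begin{proof}
The claims are linear in $a$. By a finite partition of unity depending only on $K$, we may assume that $a$ is supported either in $M\setminus M^T$ or in one $U'_F$ with $F\cap K\neq\emptyset$. In the first case $\J$ is a submersion near $\supp a$, so $\rho_a$ is smooth, with derivatives of order $k$ bounded by $C\|a\|_{C^k}$. In the second case the regularity statements were proved in Section \ref{sec:3}. It remains to prove \eqref{eq:main}.

Suppose first that $\supp a$ contains no fixed point of level $\zeta$. By compactness, $\supp a\cap\J^{-1}(O)\subset\Omega$ for a small open interval $O\ni\zeta$, and $\supp a$ misses $W_\delta$ for small $\delta$. Lemma \ref{lem:push} with $\pi=\J$ gives $\rho_a^{(j)}(\zeta)=\int_{Z^\zeta}L^ja\,d\mu$, which is \eqref{eq:main}.

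Otherwise $\supp a\subset U_F'$ with $\J(F)=\zeta$. If $F$ is definite, then $Z^\zeta$ misses $U_F$, and \eqref{eq:main} is \eqref{eq:locdef}. If $F$ is indefinite, then $V=V_F$ on $U'_F\cap\{st>0\}$. Lemma \ref{lem:push} with $\pi=(s,t)$ gives $\pi_*(L^ja)=B^jg$ on the open quadrant. Since $ds\,dt=d\J\,dt$, it follows that
\[
\int_{Z^\zeta\setminus W_\delta}L^ja\,d\mu=\int_\delta^\infty(B^jg)(t,t)\,dt .
\]
This converges as $\delta\to0$, because $g$ is smooth up to the corner. So \eqref{eq:main} is \eqref{eq:loc}.
\end{proof}

Formula \eqref{eq:main} also shows that the integral over the top stratum is a distribution in $a$, and that it does not depend on the cutoffs $\chi_F$.

\section{Proof of the main results}\label{sec:5}

\subsection{Proof of Theorem \ref{thm:1}}
Define $r$ by
\[
\rho_a(\zeta+\xi)=\sum_{j=0}^m\rho_a^{(j)}(\zeta\pm0)\frac{\xi^j}{j!}+\xi^{m+1}r(\xi),\qquad \pm\xi>0 .
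\]
Proposition \ref{prop:main} gives $|r|\le C\|a\|_{C^{2m+2}}$. Near $0$ this is Taylor's theorem, and elsewhere it follows from the bounds on $\rho_a$ and on the Taylor coefficients. Insert the expansion into \eqref{eq:I} and use $\int_{\pm u>0}u^j\hat\sigma(-u)\,du=2\pi i^j\sigma_\mp^{[j]}(0)$. The result is
\begin{align}
A_j^\zeta(a\otimes\sigma)&=c_j\rho_a^{(j)}(\zeta+0)\,\sigma_-^{[j]}(0)+c_j\rho_a^{(j)}(\zeta-0)\,\sigma_+^{[j]}(0),\label{eq:Arho}\\
R_m&=\eps^{m+2}\int_\R r(\eps u)\,u^{m+1}\hat\sigma(-u)\,du .\label{eq:Rm}
\end{align}
The second line proves \eqref{eq:R1}. Substituting \eqref{eq:main} into the first line proves \eqref{eq:A}.

Property (2) holds by construction. Property (3) is read off from \eqref{eq:D} and \eqref{eq:ends}, since $N^\pm(\alpha,\beta)\ne0$ for $\alpha,\beta\ge1$ and $2^{1-d}c_{d-1}Q_{0,0}=C_F$.

For (4), if $\Mt\neq\emptyset$, then an amplitude $a\ge0$ concentrated near a point of $Z^\zeta$ shows that $A^\zeta_0\ne0$. If $\Mt=\emptyset$, then every $F$ of level $\zeta$ is definite by Lemma \ref{lem:MB}. By (3), such an $F$ first contributes to the power $\eps^d$, with a non-zero coefficient. Contributions of different components have disjoint supports and cannot cancel.

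For (5), note that $\Phi$ carries our tubes, cutoffs and metric to admissible choices on $M'$, and that the operators are built from these data alone.

It remains to prove \eqref{eq:R2}. Under its hypothesis $r$ is continuous away from $0$ and piecewise smooth, with $|r|+|r'|\le C\|a\|_{C^{2m+4}}/(1+|\xi|)$. Hence $r=r_0+b\sgn(\xi)e^{-|\xi|}$, where $r_0\in H^1(\R)$ and $b$ is half the jump at $0$. By Cauchy--Schwarz, $\|\hat r_0\|_{L^1}+|b|\le C\|a\|_{C^{2m+4}}$. Parseval's formula turns \eqref{eq:Rm} into
\[
\eps^{-m-2}|R_m|\le\|\hat r_0\|_{L^1}\|\sigma^{(m+1)}\|_\infty+2|b|\,\bigg|\int_\R\frac{x}{x^2+\eps^2}\,\sigma^{(m+1)}(x)\,dx\bigg| .
\]
The kernel in the last integral is odd. It is bounded by $|x|^{-1}$, and its derivative is bounded by $x^{-2}$. On $|x|\le1$, subtracting $\sigma^{(m+1)}(0)$ bounds the integral by $2\|\sigma^{(m+2)}\|_\infty$. On $|x|\ge1$, integration by parts bounds it by $4\|\sigma^{(m)}\|_\infty$. \qed

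\subsection{Proof of Theorem \ref{thm:2}}
For $\zeta'\ne\zeta$ close to $\zeta$, the density $\rho_a$ is smooth at $\zeta'$. So \eqref{eq:Arho} reads $A_j^{\zeta'}(a\otimes\sigma)=c_j\rho_a^{(j)}(\zeta')\,\sigma^{(j)}(0)$. Let $\zeta'\to\zeta\pm0$ and apply \eqref{eq:main}. \qed

\subsection{Three examples}\label{sec:ex}
These justify the changes (a)--(c) made in the introduction. They are not used in the proofs.

\smallskip
(a) Let $M=\C^d$, $\J=-|z|^2/2$ and $a(0)=1$. Then $\rho_a(\xi)\sim(2\pi)^d(-\xi)^{d-1}/(d-1)!$ as $\xi\uparrow0$, and $\rho_a=0$ for $\xi>0$. By \eqref{eq:Arho}, the leading coefficient at $\zeta=0$ is $(-2)^{d-1}C_F\,\sigma_+^{[d-1]}(0)$.

\smallskip
(b) Let $M=\C^2$, $\J=(|z|^2-|w|^2)/2$ and $\zeta=0$. The top stratum has coordinates $t=|w|^2/2$ and $\phi=\arg(zw)$, and its measure is $dt\,d\phi$. Let $V$ be any real vector field near $Z^0$ with $V\J=1$, and let $D$ be $V^2$ plus an operator of order at most one. Both our $D_2^0$ and that of \cite{KR} have this form on $Z^0$ near the origin, up to the factor $-\pi$. The invariant function
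\[
f_\phi=|z-e^{i\phi}\bar w|^2=|z|^2+|w|^2-2\operatorname{Re}(e^{-i\phi}zw)
\]
vanishes, together with its differential, on the orbit $(t,\phi)$. Also
\[
f_\phi\ge(|z|-|w|)^2=\frac{4\J^2}{(|z|+|w|)^2}.
\]
Following an integral curve of $V$, we find $Df_\phi=V^2f_\phi\ge1/t$ on that orbit. Now $f_\phi$ is a combination, with bounded coefficients, of $|z|^2+|w|^2$, $\operatorname{Re}(zw)$ and $\operatorname{Im}(zw)$. So if $a$ equals a suitable one of these three functions near the origin, $\langle Da\rangle_T$ is not absolutely integrable. This holds for every choice of $V$ and of the lower order terms.

\smallskip
(c) Let $M=\C$, $\J=|z|^2/2$, $\zeta=-1$ and $a(0)=1$, so that all $A_j^\zeta$ vanish. Integrating by parts twice gives $\int e^{ix\J}a\,dM=2\pi i/x+O(x^{-2})$ as $x\to\infty$. Fix $\eps$ and take $\sigma(x)=e^{-ix/\eps}h(x)$. Here $0\le h\le1$ is supported in $[1,R+1]$, equals $1$ on $[2,R]$, and has derivatives bounded independently of $R$. As $R\to\infty$, each $\|\sigma^{(k)}\|_\infty$ stays bounded, while $I^\zeta_{a,\sigma}(\eps)=2\pi i\eps\log R+O(1)$.

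\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
$p,\ q,\ d,\ \Lambda,\ C_F$ & Invariants of a fixed component $F$ & Section 1\\
$N^\pm(\alpha,\beta)$ & Signed partial sums of binomial coefficients & \eqref{eq:N}\\
$Z^\zeta,\ \Mt$ & Regular part of the level set, and its quotient & Section 1\\
$\rho_a$ & Density of $\J_*(a\,dM)$ & \eqref{eq:I}\\
$s,\ t,\ \kappa$ & Half squared radii and volume factor on $U_F$ & Lemma \ref{lem:MB}\\
$Q_{k,l},\ D^\pm_{j,F}$ & Differential operators near $F$ & \eqref{eq:D}\\
$g$ & Density of $(s,t)_*(a\,dM)$ & Lemma \ref{lem:g}\\
$V,\ L,\ D_j^\zeta$ & Transversal vector field and its operators & Section \ref{sec:4}
\end{tabular}
\end{center}

\end{document}
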